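\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb R}
\newcommand{\hA}{\hat A}
\newcommand{\hB}{\hat B}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A second-order Jacobian criterion for generalized polynomial maps,
with applications to bistability and to Descartes' rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\"uller, Feliu, Regensburger, Conradi, Shiu, and Dickenstein showed that all maps in a family of generalized polynomial maps are injective if and only if none of them has a singular point. We prove the next case of this local-to-global principle. For square systems with an arbitrary coefficient matrix and almost every exponent matrix, all maps in the family are at most two-to-one if and only if all their singular points are folds. A uniform version of the fold condition is sufficient for every exponent matrix. The analogous principle for three solutions is false. As applications, we show that bistability of a generic power-law system forces a cusp, and we give a multivariate Descartes' rule for two positive roots.
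\end{abstract}

\section{Introduction}

Equations in positive unknowns with uncertain positive parameters arise in chemistry, circuit theory, and geometric modeling. One would like to bound the number of solutions for all parameter values at once. For generalized polynomial maps, the bound one is well understood: by the main theorem of \cite{M16}, it is equivalent to a condition on Jacobian matrices. A global property is thereby decided by first derivatives at single points.

We show that the bound two is decided by first and second derivatives, and that the bound three is not decided by multiplicities. Earlier work on reaction networks is reviewed in Subsection~\ref{sub:crn}, and work on Descartes' rule in Subsection~\ref{sub:rag}.

\subsection{Statement of the main theorem}

We keep the notation of \cite{M16}. The symbol $\RR_+$ denotes the positive reals, $\circ$ the componentwise product, and $\sigma$ the sign vector. Functions of one variable act componentwise on vectors, and $\xi^2=\xi\circ\xi$. For $A\in\RR^{m\times r}$, $B\in\RR^{r\times n}$, and $\kappa\in\RR^r_+$, let
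\[
f_\kappa\colon\RR^n_+\to\RR^m,\qquad f_\kappa(x)=A(\kappa\circ x^B),\qquad (x^B)_j=x_1^{b_{j1}}\cdots x_n^{b_{jn}}.
\]
Let $S\subseteq\RR^n$ be a vector subspace. By \cite[Theorem~1.4]{M16}, all $f_\kappa$ are injective on all cosets of $S$ if and only if $\ker(J_{f_\kappa}(x))\cap S=\{0\}$ for all $\kappa$ and $x$.

We assume $\dim(S)=\rank(A)=s$, as in the determinantal criterion \cite[Theorem~2.13]{M16}. This covers the case $S=\im(A)$ of reaction networks. Choose $A'\in\RR^{s\times r}$ with $\ker(A')=\ker(A)$ and $Z\in\RR^{(n-s)\times n}$ with $\ker(Z)=S$. Solving $f_\kappa(x)=y$ on a coset of $S$ amounts to finding a fiber of
\[
F_\kappa\colon\RR^n_+\to\RR^n,\qquad F_\kappa(x)=\big(A'(\kappa\circ x^B),\,Zx\big).
\]

\begin{definition}
Write $J=J_{f_\kappa}(x)$. The point $x$ is \emph{singular} if $\ker(J)\cap S\ne\{0\}$. If $\ker(J)\cap S$ is a line $\RR w$, then $x$ is a \emph{fold} if $f_\kappa''(x)(w,w)\notin J(S)$, and a \emph{cusp} otherwise.
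\end{definition}

Folds are the solutions of multiplicity exactly two. To state a uniform version of the fold condition, let $q=r+n$ and
\[
L=\ker(A)\times S,\qquad M=\{(Bd,d)\mid d\in\RR^n\},\qquad L_v=\{\xi\in\RR^q\mid v\circ\xi\in L\}
\]
for $v\in\RR^q_+$. We will see that $x$ is singular if and only if $L_v^\perp\cap M^\perp\neq\{0\}$ for $v=(\kappa\circ x^B,x)$.

\begin{theorem}\label{thm:main}
Let $\dim(S)=\rank(A)$, and consider the following statements:
\begin{itemize}
\item[(two)] For all $\kappa\in\RR^r_+$, the map $f_\kappa$ takes each value at most twice on each coset of $S$.
\item[(alt)] For all $\kappa\in\RR^r_+$, if $x\ne x'$ and $F_\kappa(x)=F_\kappa(x')$, then $\det J_{F_\kappa}(x)\cdot\det J_{F_\kappa}(x')<0$.
\item[(hess)] For all $\kappa\in\RR^r_+$, every singular point of $f_\kappa$ is a fold.
\item[(uni)] There is $c>0$ such that $\dist(\xi,L_v)+|\alpha\cdot\xi^2|\ge c$ for all $v\in\RR^q_+$ and all unit vectors $\xi\in M$ and $\alpha\in L_v^\perp\cap M^\perp$.
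\end{itemize}
For every exponent matrix $B$, statement (uni) implies the other three.

Moreover, there is a semialgebraic set $\mathcal E\subseteq\RR^{r\times n}$ of measure zero, depending only on $A$ and $S$, such that all four statements are equivalent for $B\notin\mathcal E$. If $B\notin\mathcal E$ and they fail, then some $f_\kappa$ has a cusp.
\end{theorem}

If there are no singular points, then (uni) is vacuous and $\det J_{F_\kappa}$ has constant sign, so (alt) gives injectivity. For $\dim(S)=\rank(A)$, the first part of Theorem~\ref{thm:main} therefore contains the Jacobian criterion for injectivity in \cite{M16}, with no genericity assumption.

Example~\ref{ex} shows that the theorem is best possible in three respects.
\begin{itemize}
\item Unlike injectivity, (two) is not determined by the sign vectors of $A$ and $B$.
\item The equivalence of (two) and (hess) does not hold for every $B$.
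\item There is an open set of exponent matrices for which all solutions have multiplicity at most three, while some fiber has four points.
\end{itemize}
We leave open whether (hess) implies (two) for $B\in\mathcal E$. For such $B$, which include many integer matrices, we only have the sufficient condition (uni) and the perturbation statement in Corollary~\ref{cor:crn}.

\subsection{Motivation from chemical reaction networks}\label{sub:crn}

For a network with power-law kinetics, $f_\kappa$ is the right-hand side of the dynamics and $S=\im(A)$. The Jacobian criterion in this setting goes back to Craciun and Feinberg~\cite{CF05}. After \cite{M16}, it was extended to other classes of maps \cite{FMR19} and complemented by a characterization of bijectivity \cite{MHR19}. For the single fiber $f_\kappa(x)=0$, unique solvability is studied in \cite{DM24} and the existence of multiple zeros in \cite{CF25}. These results separate one solution from several. Bounds on the number of equilibria, and cusps in particular networks, are discussed in \cite{BF24}.

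Near a nondegenerate cusp one finds three steady states, and a search for cusps is a standard way to detect bistability. Theorem~\ref{thm:main} supplies a converse, provided that constant source terms are allowed; see Subsection~\ref{sub:pl}.

\subsection{Application to real algebraic geometry}\label{sub:rag}

Let $A\in\RR^{n\times r}$ have columns $a^j$, and let $B\in\RR^{r\times n}$ have rows $b_j$. The system $A\,x^B=y$ has at most one positive solution if the products of corresponding maximal minors are not all zero and have no sign change; see \cite{CGS} and \cite[Theorem~1.5]{M16}. For systems supported on circuits, Bihan, Dickenstein, and Forsg{\aa}rd \cite{BD17,BDF21} obtained sharp rules of signs. For arbitrary supports, Bihan \cite{Bi26} recently gave recursive upper bounds.

The following rule identifies, for any number of monomials, exactly when the signs of the maximal minors force at most two solutions. For $K=\{k_1<\dots<k_{n-1}\}$ and $i\notin K$, write $[K,i]_A=\det(a^{k_1},\dots,a^{k_{n-1}},a^i)$, and define $[K,i]_B$ in the same way from the rows of $B$.

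\begin{theorem}[Descartes' rule for two positive roots]\label{thm:desc}
Let $r>n$, and let all maximal minors of $A\in\RR^{n\times r}$ and $B\in\RR^{r\times n}$ be nonzero. The following statements are equivalent:
\begin{itemize}
\item[(bnd)] For all $\kappa,\mu\in\RR^r_+$ and $y\in\RR^n$, the system $\sum_j a^j\kappa_j\,x^{\mu_jb_j}=y$ has at most two positive solutions.
\item[(sig)] No sign vector in $\sigma(\im(A^T))\cap\sigma(\ker(B^T))$ contains both $+$ and $-$.
\item[(min)] For all $K$ and $i,j\notin K$, if $[K,i]_A\,[K,j]_A<0$, then $[K,i]_B\,[K,j]_B<0$.
\end{itemize}
\end{theorem}

The condition for one root is obtained by replacing the implication in (min) with an equivalence.

The convexity behind Theorem~\ref{thm:desc} is familiar from the Ambrosetti--Prodi theorem \cite{AP72}. It also underlies the work of Nishi and coauthors \cite{NK91,NOT12}, who characterized when circuit equations have finitely many solutions for all increasing convex nonlinearities. A link between cusps and the failure of a global fold is studied for elliptic operators in \cite{CTZ}. Theorem~\ref{thm:main} differs from these results in that it concerns one fixed exponent matrix, and the second derivatives of the individual monomials may enter with opposite signs.

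\paragraph{Outline of the paper.}
Section~\ref{sec:fold} proves Theorem~\ref{thm:main}. The main step is a deformation argument showing that a fold is the only point of its fiber. Section~\ref{sec:app} contains the application to bistability, the proof of Theorem~\ref{thm:desc}, and the example. Section~\ref{sec:alg} explains how to check the conditions.

\section{Fold conditions for two solutions}\label{sec:fold}

\subsection{Notation}

In this section, $\hA\in\RR^{n\times q}$ and $\hB\in\RR^{q\times n}$ are arbitrary matrices of rank $n$. We set $L=\ker(\hA)$ and $M=\im(\hB)$. For $v\in\RR^q_+$, let
\[
X(v)=\hA\diag(v)\hB,\qquad D(v)=\det X(v),\qquad L_v=\ker(\hA\diag(v)).
\]
The spaces
\begin{align*}
K_v&=L_v\cap M=\{\hB d\mid X(v)d=0\},\\
K_v^*&=L_v^\perp\cap M^\perp=\{v\circ\hA^Tp\mid p^TX(v)=0\}
\end{align*}
both have dimension equal to the corank of $X(v)$. The set of \emph{singular} points is $\Sigma=\{v\in\RR^q_+\mid D(v)=0\}$.

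Suppose that $X(v)$ has corank one, with right and left kernel vectors $d$ and $p$. Put $\eta=\hB d$ and $\alpha=v\circ\hA^Tp$, and define the \emph{fold coefficient}
\[
C=\alpha\cdot\eta^2=p^T\hA(v\circ\eta^2).
\]
We call $v$ a \emph{fold} if $C\neq0$, and a \emph{cusp} if $C=0$. Finally, two points $v,v'\in\RR^q_+$ are \emph{related} if
\[
v-v'\in L\quad\text{and}\quad\ln v-\ln v'\in M .
\]

To recover the setting of the introduction, take
\begin{equation}\label{eq:hat}
\hA=\begin{pmatrix}A'&0\\0&Z\end{pmatrix},\qquad \hB=\begin{pmatrix}B\\I_n\end{pmatrix}.
\end{equation}
The map $(\kappa,x)\mapsto v=(\kappa\circ x^B,x)$ is a bijection onto $\RR^q_+$. Two points are related if and only if they have the same $\kappa$ and the same value of $F_\kappa$. Moreover,
\[
F_\kappa(x\circ e^d)=\hA(v\circ e^{\hB d}).
\]
As a function of $d$, the right-hand side has first derivative $X(v)$ at $d=0$. Its second derivative in the direction $d$ is $\hA(v\circ(\hB d)^2)$. Hence $D(v)$ has the sign of $\det J_{F_\kappa}(x)$. Since folds and cusps are invariant under changes of coordinates, the two definitions of these notions agree.

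We will use the analytic function $\psi(t)=t/(1-e^{-t})$, with $\psi(0)=1$. It satisfies
\begin{equation}\label{eq:psi}
\psi(t)=e^t\psi(-t),\qquad \psi(t)-\psi(-t)=t,\qquad |\psi(t)-1|\le|t|.
\end{equation}
For the inequality, note that $1/\psi(t)=\int_0^1e^{-\theta t}\,d\theta$, so $\psi$ is positive and increasing, and that $\psi'(t)+\psi'(-t)=1$.

\subsection{Pairs of related points}

We begin with the derivative of $D$ at a singular point.

\begin{lemma}\label{lem:grad}
Let $X(u)$ have corank one, with $K_u=\RR\eta$ and $K_u^*=\RR\alpha$. Then there is $\gamma\ne0$ such that
\[
\tfrac{d}{dt}\big|_{t=0}\,D(u\circ e^{th})=\gamma\;\alpha\cdot(h\circ\eta)\qquad\text{for all }h\in\RR^q.
\]
\end{lemma}

\begin{proof}
We have $\adj X(u)=\gamma\,dp^T$ with $\gamma\neq0$. By Jacobi's formula, the derivative equals $\gamma\,p^T\hA\diag(u\circ h)\hB d$.
\end{proof}

The next lemma reduces (alt) to a statement about singular points. The parametrization of pairs in its proof is that of \cite[Lemma~2.3]{M16}, where it is traced back to Feinberg.

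\begin{lemma}\label{lem:alt}
Assume that every singular point is a fold and is related only to itself. Then $D(v)D(v')<0$ for all distinct related points $v,v'$.
\end{lemma}

\begin{proof}
Let $\xi=\ln v-\ln v'\in M\setminus\{0\}$, and define $u\in\RR^q_+$ by $v=u\circ\psi(\xi)$. By \eqref{eq:psi}, we have $v'=u\circ\psi(-\xi)$ and $u\circ\xi=v-v'\in L$. Thus $u$ is a fold with $K_u=\RR\xi$.

For $t\in(0,1]$, let $v_t=u\circ\psi(t\xi)$ and $v'_t=u\circ\psi(-t\xi)$. Then
\[
v_t-v_t'=t\,u\circ\xi\in L,\qquad \ln v_t-\ln v_t'=t\xi\in M.
\]
These points are distinct and related, so neither is singular. Hence $D(v_t)D(v_t')$ has constant sign on $(0,1]$. Since $\ln\psi(\pm t\xi)=\pm t\xi/2+O(t^2)$, Lemma~\ref{lem:grad} gives
\[
D(v_t)D(v_t')=-\tfrac14\gamma^2(\alpha\cdot\xi^2)^2\,t^2+O(t^3),
\]
which is negative for small $t$.
\end{proof}

\subsection{A fold is alone in its fiber}

In this subsection, we assume (uni). For $u\in\Sigma$ and unit vectors $\eta\in K_u$ and $\alpha\in K_u^*$, it gives
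\begin{equation}\label{eq:c}
|\alpha\cdot\eta^2|\ge c .
\end{equation}
If $\dim K_u^*\ge2$, we could choose $\alpha$ orthogonal to $\eta^2$. So every singular point is a fold. By Lemma~\ref{lem:grad}, $\Sigma$ is a smooth closed hypersurface of $\RR^q_+$, or it is empty.

We drop the second condition in the definition of related points and consider the manifold
\[
Y=\{(u,v)\in\Sigma\times\RR^q_+\mid v-u\in L\}.
\]
On $Y$, let $\xi=\ln v-\ln u$, and let $\zeta$ be the orthogonal projection of $\xi$ onto $M^\perp$. The points $u$ and $v$ are related if and only if $\zeta=0$.

\begin{lemma}\label{lem:local}
There is $\varepsilon>0$ such that $|\zeta|\ge\varepsilon|\xi|^2$ at all points of $Y$ with $|\xi|\le\varepsilon$.
\end{lemma}

\begin{proof}
Otherwise there are $(u_i,v_i)\in Y$ with $0\ne\xi_i\to0$ and $|\zeta_i|=o(|\xi_i|^2)$. Let $\eta_i\in M$ be the unit vector in the direction of $\xi_i-\zeta_i$, so that $\eta_i-\xi_i/|\xi_i|\to0$.

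Since $v_i-u_i\in L$, we have $e^{\xi_i}-1\in L_{u_i}$. Therefore $\dist(\eta_i,L_{u_i})\to0$. For a unit vector $\alpha_i\in K_{u_i}^*$, we have $\alpha_i\cdot\xi_i=\alpha_i\cdot\zeta_i$, and so
\[
0=\alpha_i\cdot(e^{\xi_i}-1)=\alpha_i\cdot\zeta_i+\tfrac12\,\alpha_i\cdot\xi_i^2+O(|\xi_i|^3).
\]
Dividing by $|\xi_i|^2$ gives $\alpha_i\cdot\eta_i^2\to0$. This contradicts (uni).
\end{proof}

The following construction is the heart of the proof. The two points move simultaneously. This changes the parameters and the right-hand side, and it allows us to shrink $\zeta$ even when $v$ is singular.

\begin{lemma}\label{lem:flow}
There is a smooth flow on $Y$, defined for all times, which fixes the points with $\xi=0$ and satisfies $\dot\zeta=-\zeta$.
\end{lemma}

\begin{proof}
For $(u,v)\in Y$, choose unit vectors $\eta\in K_u$ and $\alpha\in K_u^*$, and put
\[
h=\psi(\xi)-1,\qquad h'=\psi(-\xi)-1,\qquad \lambda=\frac{\alpha\cdot(h\circ\eta)}{\alpha\cdot\eta^2}.
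\]
The vector $\lambda\eta$ does not depend on the signs of $\eta$ and $\alpha$, so it is a smooth function on $Y$. Consider the vector field
\[
\dot u=u\circ(h-\lambda\eta),\qquad \dot v=v\circ h'.
\]
It vanishes where $\xi=0$.

We check that it is tangent to $Y$. We have $\alpha\cdot((h-\lambda\eta)\circ\eta)=0$, so $\dot u$ is tangent to $\Sigma$ by Lemma~\ref{lem:grad}. By \eqref{eq:psi}, we have $u\circ\psi(\xi)=v\circ\psi(-\xi)$, and hence
\[
\dot v-\dot u=-(v-u)+\lambda\,u\circ\eta\in L .
\]

Next, again by \eqref{eq:psi},
\[
\dot\xi=h'-h+\lambda\eta=-\xi+\lambda\eta .
\]
As $\eta\in M$, this gives $\dot\zeta=-\zeta$.

Finally, $|h|,|h'|\le|\xi|$ by \eqref{eq:psi}, and $|\lambda|\le|\xi|/c$ by \eqref{eq:c}. So $|\xi|$ grows at most exponentially, and $\ln u$ and $\ln v$ remain bounded on bounded time intervals. Since $Y$ is closed in $\RR^q_+\times\RR^q_+$, the flow exists for all times.
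\end{proof}

We now argue in the spirit of the mountain pass proofs of global inversion theorems; see \cite{Ka94}.

\begin{proposition}\label{pro:alone}
If (uni) holds, then every singular point is related only to itself.
\end{proposition}

\begin{proof}
Suppose that $u\in\Sigma$ is related to $v\ne u$. The segment
\[
\Gamma=\{(u,\,u+\theta(v-u))\mid0\le\theta\le1\}
\]
lies in $Y$. Let $\rho$ be the maximum of $|\zeta|$ on $\Gamma$, and let $\Gamma_t$ be the image of $\Gamma$ under the flow at time $t$. Then $|\zeta|\le\rho e^{-t}$ on $\Gamma_t$.

One end of $\Gamma_t$ is the fixed point $(u,u)$, where $\xi=0$. The other end has $\zeta=0$. It also has $\xi\ne0$, because a trajectory cannot reach a fixed point in finite time. By Lemma~\ref{lem:local}, this end has $|\xi|>\varepsilon$.

Since $\Gamma_t$ is connected, it contains a point with $|\xi|=\varepsilon$. At this point, $|\zeta|\ge\varepsilon^3$ by Lemma~\ref{lem:local}. Thus $\varepsilon^3\le\rho e^{-t}$ for all $t$, a contradiction.
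\end{proof}

\subsection{Generic exponents}

We turn to the converse. First, a sign change of the fold coefficient produces three related points. We allow $\hB$ to vary, since this is needed for Theorem~\ref{thm:desc}.

\begin{lemma}\label{lem:three}
Let $X(v)$ have corank one, with kernel vectors $d_0$ and $p_0$. Suppose that $(\hB,v,d_0,p_0)$ is a limit of quadruples of the same kind with $C>0$, and also a limit of such quadruples with $C<0$. Then there are three distinct related points for $\hB$, or for one of the approximating matrices.
\end{lemma}

\begin{proof}
Fix $a\in\RR^n$ with $p_0\cdot a=1$, and a linear form $\omega$ with $\omega(d_0)=1$. For $(\hB',v')$ near $(\hB,v)$, consider the equations
\[
\hA(v'\circ e^{\hB'd})-\hA v'=g\,a,\qquad \omega(d)=t
\]
in the unknowns $d\in\RR^n$ and $g\in\RR$. By the implicit function theorem, they have a solution $d(t),g(t)$ on a fixed interval $|t|\le\delta$, with $d(0)=0$ and $g(0)=0$. This solution depends smoothly on $(t,\hB',v')$. Distinct values of $t$ with the same $g(t)$ give distinct related points $v'\circ e^{\hB'd(t)}$. If the conclusion fails, then $g$ takes each value at most twice, both for the limit and for the approximating quadruples.

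For an approximating quadruple, differentiate the first equation once and twice at $t=0$, and multiply by the left kernel vector. This shows that $g'(0)=0$ and that $g''(0)$ is a positive multiple of $C$. If $C>0$, then $g\ge0$ on $[-\delta,\delta]$, because otherwise small positive values would be taken three times. Likewise, $C<0$ implies $g\le0$. Passing to the limit gives $g\equiv0$ for $(\hB,v)$, a contradiction.
\end{proof}

Condition (uni) involves the limits of the spaces $L_v$. These form finitely many orbits under diagonal scaling. This is a standard fact about toric varieties, and we include the short proof.

\begin{lemma}\label{lem:limits}
There are matrices $P_1,\dots,P_N\in\RR^{n\times q}$ of rank $n$ such that the closure of $\{L_v\mid v\in\RR^q_+\}$ in the Grassmannian consists of the spaces $\ker(P_k\diag(u))$ with $1\le k\le N$ and $u\in\RR^q_+$.
\end{lemma}

\begin{proof}
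The Pl\"ucker coordinates of $L_v^\perp$ are $\det(\hA_J)\,v^J$, where $|J|=n$, $\hA_J$ consists of the columns indexed by $J$, and $v^J=\prod_{j\in J}v_j$. Let $W$ be in the closure, and let $\mathcal J$ be the set of $J$ for which the coordinate $w_J$ of $W^\perp$ is nonzero.

Rescaling $v$ does not change $L_v$. So, after choosing the sign of $w$, we can write $w_J=\lim_i\det(\hA_J)\,v_i^J$ for all $J$. The vectors $(\ln v^J)_{J\in\mathcal J}$ form a linear subspace, which is closed. Hence there is $u\in\RR^q_+$ with $w_J=\det(\hA_J)\,u^J$ for all $J\in\mathcal J$.

Thus $W$ is determined by $\mathcal J$ up to positive diagonal scaling. The closure is invariant under such scalings, and there are finitely many sets $\mathcal J$.
\end{proof}

Below, we apply the notation of this section to pairs $(P,\hB)$ in place of $(\hA,\hB)$. Near a point of corank one, we take $d$ to be a nonzero column and $p^T$ a nonzero row of $\adj X$. This extends $C$ to a function that is polynomial in $(P,\hB,u)$. We call a cusp \emph{regular} if the differentials of $D$ and $C$ with respect to $u$ are linearly independent there. Other choices of $d$ and $p$ change $C$ on $\{D=0\}$ by a nonvanishing factor, so they lead to the same notion.

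\begin{lemma}\label{lem:generic}
Fix $P\in\RR^{n\times q}$ of rank $n$. For almost all $\hB\in\RR^{q\times n}$, the following holds for the pair $(P,\hB)$: if some singular point is not a fold, then there is a regular cusp.
\end{lemma}

\begin{proof}
We impose three conditions, each of which holds for almost all $\hB$.

(G1) \emph{All maximal minors of $\hB$ are nonzero.} Then a nonzero $\eta\in M$ has at most $n-1$ zero entries, and a nonzero $\alpha\in M^\perp$ has at least $n+1$ nonzero entries. In particular, $\alpha\circ\eta\ne0$.

(G2) \emph{The map $u\mapsto X(u)$ is transverse to the manifolds of matrices of each fixed rank.} Since $\hB\mapsto P\diag(u)\hB$ is a surjective linear map, this holds for almost all $\hB$ by the parametric transversality theorem \cite[Chapter~3]{Hi76}.

(G3) \emph{Every cusp is regular.} Regard $D$ and $C$ as functions of $(u,\hB)$ near a cusp, with $\hB$ satisfying (G1). The differential of $D$ is nonzero by Lemma~\ref{lem:grad}. For $\mu\in\RR^q_+$, the substitution
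\begin{equation}\label{eq:mu}
(u,\hB)\mapsto(\mu^{-1}\circ u,\ \diag(\mu)\hB)
\end{equation}
leaves $X$, $d$, and $p$ unchanged, and it turns $C$ into $\sum_j\mu_j\alpha_j\eta_j^2$. By (G1), this is a nonzero linear function of $\mu$. So $(D,C)$ is a submersion at the cusp, and parametric transversality gives (G3) for almost all $\hB$.

It remains to show that a point $u_0$ of corank $k\ge2$ forces a cusp. After fixed changes of bases, the upper left block $X_{11}$ of size $n-k$ is invertible near $u_0$. The Schur complement
\[
R(u)=X_{22}-X_{21}X_{11}^{-1}X_{12}\in\RR^{k\times k}
\]
vanishes at $u_0$, and by (G2) it is a submersion there. So it has a smooth local section.

Let $e_\theta=(\cos\theta,\sin\theta,0,\dots,0)^T\in\RR^k$. For small $\delta>0$, the section lifts the loop $\delta(I_k-e_\theta e_\theta^T)$, $0\le\theta\le\pi$, to a loop $u_\theta$ of points of corank one. Along this loop,
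\[
d_\theta=(-X_{11}^{-1}X_{12}e_\theta,\ e_\theta),\qquad p_\theta=(-X_{11}^{-T}X_{21}^Te_\theta,\ e_\theta)
\]
are continuous kernel vectors, with $d_\pi=-d_0$ and $p_\pi=-p_0$. The fold coefficient is even in $d$ and odd in $p$. It therefore vanishes for some $\theta$, and $u_\theta$ is a cusp.
\end{proof}

\begin{proposition}\label{pro:cusp}
Fix $\hA$. For almost all $\hB$, if (uni) fails, then $(\hA,\hB)$ has a regular cusp.
\end{proposition}

\begin{proof}
Let $\hB$ satisfy the conclusion of Lemma~\ref{lem:generic} for each of $P_1,\dots,P_N$, and suppose that (uni) fails. By compactness, there are a limit $W$ of spaces $L_v$ and unit vectors $\eta\in W\cap M$ and $\alpha\in W^\perp\cap M^\perp$ with $\alpha\cdot\eta^2=0$. By Lemma~\ref{lem:limits}, we have $W=\ker(P\diag(u))$ for some $P=P_k$ and some $u$. Then $u$ is a singular point of $(P,\hB)$ that is not a fold. Hence $(P,\hB)$ has a regular cusp.

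Choose $v_i$ with $L_{v_i}\to\ker(P)$, and let $\Pi_i$ be the orthogonal projection onto $L_{v_i}^\perp$. Then $P\Pi_i\to P$. For large $i$, we have $P\Pi_i=G_i\hA\diag(v_i)$ with $G_i$ invertible. By the implicit function theorem, $(P\Pi_i,\hB)$ has a regular cusp $u_i$ for large $i$. Then $v_i\circ u_i$ is a regular cusp of $(\hA,\hB)$.
\end{proof}

All ingredients of the main theorem are now in place.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the matrices \eqref{eq:hat}. We saw after \eqref{eq:c} that (uni) implies (hess). Together with Proposition~\ref{pro:alone} and Lemma~\ref{lem:alt}, this shows that (uni) implies (alt). Statement (alt) implies (two), because three real numbers cannot have pairwise negative products.

Let $\mathcal E$ be the set of $B$ for which (uni) fails and there is no regular cusp. It is semialgebraic by the Tarski--Seidenberg theorem. Both defining properties depend on $\hB$ only through $M=\im(\hB)$. Further, $(B,G)\mapsto\binom{B}{I_n}G$ is a diffeomorphism from $\RR^{r\times n}\times\mathrm{GL}_n(\RR)$ onto an open subset of $\RR^{q\times n}$. By Proposition~\ref{pro:cusp} and Fubini's theorem, $\mathcal E$ has measure zero.

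Let $B\notin\mathcal E$, and suppose that (uni) fails. Then there is a regular cusp, so (hess) fails. In every neighborhood of this cusp, $C$ takes both signs on $\Sigma$. By Lemma~\ref{lem:three}, (two) fails, and hence so does (alt).
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Power-law systems}\label{sub:pl}

Consider $\dot x=f_\kappa(x)$ with $m=n$ and $S=\im(A)$. A steady state is \emph{linearly stable} if all eigenvalues of $J_{f_\kappa}(x)|_S$ have negative real part. We call the system \emph{bistable} if, for some $\kappa$, some coset of $S$ contains two linearly stable positive steady states.

\begin{corollary}\label{cor:crn}
Let $B$ be arbitrary.
\begin{enumerate}
\item[(i)] If (uni) holds, then each coset of $S$ contains at most two positive steady states, and the system is not bistable.
\item[(ii)] Suppose that the system is bistable, or that it admits three nonsingular positive steady states in one coset. Then for every $B'\notin\mathcal E$ sufficiently close to $B$, there are $\kappa\in\RR^r_+$ and $y\in S$ such that $\dot x=A(\kappa\circ x^{B'})-y$ has a steady state which is a cusp.
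\end{enumerate}
\end{corollary}

\begin{proof}
The determinant $\det J_{F_\kappa}(x)$ is a fixed nonzero multiple of $\det(J_{f_\kappa}(x)|_S)$. It therefore has the same sign at all linearly stable steady states, and (i) follows from (alt).

In (ii), there are two steady states in one coset at which this determinant has the same nonzero sign. They persist under small changes of $B$, so (alt) fails for $B'$. Theorem~\ref{thm:main} gives a cusp $x$, and we take $y=A(\kappa\circ x^{B'})$.
\end{proof}

\subsection{Systems with at most two positive roots}

Here we apply Section~\ref{sec:fold} with $q=r$, $\hA=A$, and $\hB=\diag(\mu)B$. Solutions $x$ of the system in (bnd) correspond to related points $v=\kappa\circ x^{\hB}$.

\begin{proof}[Proof of Theorem~\ref{thm:desc}]
(sig) $\Rightarrow$ (bnd).
Let $u$ be singular. The sign vector of any $\alpha\in K_u^*$ lies in $\sigma(\im(A^T))\cap\sigma(\ker(B^T))$, so $\alpha\ge0$ or $\alpha\le0$. In particular, $K_u^*$ contains no nonzero vector with coordinate sum zero. So it is a line, spanned by some $\alpha\ge0$.

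As in (G1), the support of $\alpha$ meets that of every nonzero $\xi\in M$. Hence $\alpha\cdot\xi^2>0$, so $u$ is a fold, and also $\alpha\cdot(e^\xi-1-\xi)>0$. If $u\circ e^\xi$ were related to $u$, then both $e^\xi-1\in L_u$ and $\xi\in M$ would be orthogonal to $\alpha$, a contradiction. Now apply Lemma~\ref{lem:alt}.

(bnd) $\Rightarrow$ (min).
Suppose that $[K,i]_A[K,j]_A<0$ and $[K,i]_B[K,j]_B>0$. Take $\hB=B$. Set $v_l=T$ for $l\in K$, $v_j=1$, and $v_l=1/T$ for $l\notin K\cup\{i,j\}$. By the Cauchy--Binet formula,
\[
T^{1-n}D(v)=[K,i]_A[K,i]_B\,v_i+[K,j]_A[K,j]_B+O(1/T)
\]
for bounded $v_i$. So for large $T$, there is a bounded $v_i>0$ with $D(v)=0$.

As $T\to\infty$, the matrix $X(v)/T$ tends to $\sum_{l\in K}a^lb_l$, which has rank $n-1$. Thus $X(v)$ has corank one, and $p$ and $d$ approach normal vectors of the hyperplanes spanned by the $a^l$ and by the $b_l$, $l\in K$. It follows that $\alpha_i\alpha_j<0$ and $\eta_i\eta_j\ne0$ for large $T$.

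After the substitution \eqref{eq:mu}, the fold coefficient is $\sum_l\mu_l\alpha_l\eta_l^2$. This function changes sign at some $\mu\in\RR^r_+$. By Lemma~\ref{lem:three}, (bnd) fails.

(min) $\Rightarrow$ (sig).
Suppose that $A^Tp$ and $\beta\in\ker(B^T)$ have the same sign vector $\tau$, containing both signs. We show by induction on $n$ that (min) fails.

For $n=1$, the numbers $a^l$ take both signs. So do the products $a^lb_l$, because $\sum_l\beta_lb_l=0$. Some pair $i,j$ then differs in both respects, which gives $a^ia^j<0$ and $b_ib_j>0$.

For $n\ge2$, we claim that there are an index $k$ and a vector $p'$ orthogonal to $a^k$ such that $\sigma(A^Tp')$ agrees with $\tau$ off $k$, and such that $\tau$ has both signs off $k$. If $\tau$ has a zero entry, take this index and $p'=p$. Otherwise, the cone of all vectors $p''$ with $\sigma(A^Tp'')=\tau$ is open and contains no line. It has at least two facets, each defined by a single index. Since $r\ge3$, removing one of these two indices leaves both signs in $\tau$. Take $p'$ in the relative interior of the corresponding facet.

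Now delete the index $k$, reduce the other columns of $A$ modulo $a^k$, and reduce the other rows of $B$ modulo $b_k$. The new matrices have rank $n-1$ and nonzero maximal minors. They violate (sig), as shown by $p'$ and the restriction of $\beta$. By induction, they violate (min) for some $K',i,j$. Then $A$ and $B$ violate (min) for $K'\cup\{k\},i,j$.
\end{proof}

\subsection{Limits of the criterion}

A single family establishes the three sharpness claims made after Theorem~\ref{thm:main}.

\begin{example}\label{ex}
For $b>0$ and $S=\RR^2$, let
\[
f_\kappa(x)=\big(\kappa_1x_1^{1/b}+\kappa_2x_2^{1/b},\ \ \kappa_3x_1^2x_2+\kappa_4x_1x_2^2\big).
\]
The signs of the minors of $A$ and $B$ do not depend on $b$. Parametrize a level curve of the first component by $\kappa_1x_1^{1/b}=y_1t$ and $\kappa_2x_2^{1/b}=y_1(1-t)$, with $0<t<1$. The second component becomes
\[
G(t)=c_1t^{2b}(1-t)^b+c_2t^b(1-t)^{2b},
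\]
where $c_1,c_2>0$ are arbitrary. All critical points of $G$ lie in $(\frac13,\frac23)$. On this interval, $G'$ is a positive multiple of $R(t)-c_2/c_1$, where
\[
R(t)=\Big(\frac t{1-t}\Big)^b\,\frac{2-3t}{3t-1},\qquad
\frac{R'(t)}{R(t)}=\frac{(9b-3)z-2b}{z(9z-2)},\qquad z=t(1-t)\in\big(\tfrac29,\tfrac14\big].
\]
The last numerator equals $-2/3$ at $z=2/9$ and $(b-3)/4$ at $z=1/4$. There are three cases.
\begin{itemize}
\item For $b<3$, we have $R'<0$. Both (hess) and (two) hold.
\item For $b=3$, the function $R$ is strictly decreasing, but $R'(\frac12)=0$. So (two) holds and (hess) fails.
\item For $b>3$, the function $R'$ has exactly two zeros, both simple. So every solution has multiplicity at most three. For $c_1=c_2$, however, $G$ has a strict local minimum at $\frac12$ and tends to $0$ at both ends of $(0,1)$. Hence some value is taken at four nonsingular points.
\end{itemize}
The last case persists under small changes of all entries of $B$. Indeed, nonsingular solutions persist, and the same reduction gives a rational function $R'/R$ whose numerator is a polynomial in $t$ depending continuously on $B$. Its zeros in $[0,1]$ therefore remain simple.
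\end{example}

\section{Algorithmic verification of the fold condition}\label{sec:alg}

Let $w(v)\in\RR^q$ have entries $v_j\,\partial D/\partial v_j$. By Lemma~\ref{lem:grad}, and since the adjugate vanishes in corank at least two, (hess) holds if and only if the system
\[
D(v)=0,\qquad w(v)^T\hB\,\adj X(v)=0
\]
has no solution $v\in\RR^q_+$. These equations are polynomial of degree at most $2n-1$, whatever the size of the exponents. The exponents enter only through the coefficients.

Condition (uni) and the existence of a regular cusp are likewise first-order statements in the entries of $A$, $B$, and $Z$. For real algebraic entries, both can be decided by quantifier elimination. For every $B$, the first certifies (two) and the second refutes it. By Theorem~\ref{thm:main}, one of the two certificates exists whenever $B\notin\mathcal E$.

\begin{thebibliography}{99}\small
\bibitem{AP72} A.~Ambrosetti and G.~Prodi, On the inversion of some differentiable mappings with singularities between Banach spaces, Ann. Mat. Pura Appl. 93 (1972), 231--246.
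\bibitem{BF24} M.~Banaji and E.~Feliu, Positive equilibria in mass action networks: geometry and bounds, arXiv:2409.06877.
\bibitem{Bi26} F.~Bihan, Descartes' rule of signs for polynomial systems, arXiv:2610.06435.
\bibitem{BD17} F.~Bihan and A.~Dickenstein, Descartes' rule of signs for polynomial systems supported on circuits, Int. Math. Res. Not. 2017, 6867--6893.
\bibitem{BDF21} F.~Bihan, A.~Dickenstein, and J.~Forsg{\aa}rd, Optimal Descartes' rule of signs for systems supported on circuits, Math. Ann. 381 (2021), 1283--1307.
\bibitem{CTZ} M.~Calanchi, C.~Tomei, and A.~Zaccur, Abundance of cusps and a converse to the Ambrosetti--Prodi theorem, arXiv:1508.01436.
\bibitem{CF25} C.~Checa and E.~Feliu, An effective criterion for multiple positive zeros of vertically parametrized polynomial systems, arXiv:2512.07560.
\bibitem{CF05} G.~Craciun and M.~Feinberg, Multiple equilibria in complex chemical reaction networks: I. The injectivity property, SIAM J. Appl. Math. 65 (2005), 1526--1546.
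\bibitem{CGS} G.~Craciun, L.~Garcia-Puente, and F.~Sottile, Some geometrical aspects of control points for toric patches, arXiv:0812.1275.
\bibitem{DM24} A.~Deshpande and S.~M\"uller, Existence of a unique, nondegenerate solution to parametrized systems of generalized polynomial equations, arXiv:2409.11288.
\bibitem{FMR19} E.~Feliu, S.~M\"uller, and G.~Regensburger, Characterizing injectivity of classes of maps via classes of matrices, arXiv:1901.11272.
\bibitem{Hi76} M.~W.~Hirsch, Differential Topology, Springer, 1976.
\bibitem{Ka94} G.~Katriel, Mountain pass theorems and global homeomorphism theorems, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 11 (1994), 189--209.
\bibitem{M16} S.~M\"uller, E.~Feliu, G.~Regensburger, C.~Conradi, A.~Shiu, and A.~Dickenstein, Sign conditions for injectivity of generalized polynomial maps with applications to chemical reaction networks and real algebraic geometry, Found. Comput. Math. 16 (2016), 69--97; arXiv:1311.5493.
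\bibitem{MHR19} S.~M\"uller, J.~Hofbauer, and G.~Regensburger, On the bijectivity of families of exponential/generalized polynomial maps, arXiv:1804.01851.
\bibitem{NK91} T.~Nishi and Y.~Kawane, On the number of solutions of nonlinear resistive circuits, IEICE Trans. Fundamentals E74-A (1991), 479--487.
\bibitem{NOT12} T.~Nishi, S.~Oishi, and N.~Takahashi, Some properties of solution curves of a class of nonlinear equations and the number of solutions, Nonlinear Theory and Its Applications, IEICE 3 (2012), 301--335.
\end{thebibliography}

\end{document}
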